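\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{notation}[definition]{Notation}

\begin{document}

\title[An action with no recurrent directions]{An Explicit Recurrent $\mathbb Z^2$ Action with No Recurrent Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson and \c Sahin proved by cutting and stacking that an ergodic, recurrent, infinite measure preserving $\mathbb Z^2$ action may fail to be recurrent in every direction, rational or irrational. We give a short proof in which the action is defined by a formula over the dyadic odometer and a single inequality excludes all directions. In $\mathbb Z^d$ the same argument excludes all hyperplanes. Independently, we deduce their two general theorems on recurrent directions from one divergence criterion.
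\end{abstract}

\maketitle

\section{Introduction}

When a group preserves an infinite measure, recurrence need not pass from the action to its sub-actions. Whether this can happen for $\mathbb Z^d$ was asked by Rudolph \cite{Rud}, in connection with a hypothesis in Feldman's ratio ergodic theorem \cite{Fel}. Following Milnor's approach to directional entropy \cite{Mil}, Johnson and \c Sahin \cite{JS}, in work done jointly with Rudolph, defined the set $\mathcal R_T\subset[0,\pi)$ of recurrent directions of a $\mathbb Z^2$ action $T$. They answered the question in the following strong form.

\begin{theorem}[{\cite[Theorems 1.4 and 1.1]{JS}}]\label{none}
Some ergodic, recurrent, infinite measure preserving $\mathbb Z^2$ action $T$ on a $\sigma$-finite Lebesgue space has $\mathcal R_T=\emptyset$. In particular, none of the transformations $T^{\vec n}$, $\vec n\ne\vec 0$, is recurrent.
\end{theorem}

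The difficulty lies in the irrational directions. Hochman \cite{Hoch} points out that the translations of $\mathbb R$ by $\sqrt2$ and $\sqrt3$ generate a recurrent action with no recurrent non-trivial element. That action is, however, recurrent along the line $\sqrt2\,x+\sqrt3\,y=0$, since lattice points close to this line act by small translations.

We know of two earlier proofs of Theorem~\ref{none}. The one in \cite{JS} uses cutting and stacking, placing each new slice of a tower so as to avoid the tunnels created at earlier stages. Danilenko \cite[Theorem 4.2]{Dan} obtains the result as a case of a realization theorem proved with the $(C,F)$-construction. Both build a rank one action inductively and then control its return times through all later stages.

The purpose of this paper is to give a proof that needs no inductive construction and no rank one theory. The action is generated by
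\[
U(\omega,j)=\bigl(\omega+1,\;j-|\omega|_2^{-2}\bigr)\qquad\text{and}\qquad V(\omega,j)=(\omega,\;j+1),
\]
where $\omega$ is a $2$-adic integer and $j\in\mathbb Z$. Ergodicity and recurrence are inherited from the odometer $\omega\mapsto\omega+1$. Counting multiples of $2^k$ shows that the set $\{(\omega,0):2^k\mid\omega\}$ returns to itself only along non-vertical vectors of slope at least $2^k$, and this excludes every direction.

The ingredients have precedents. Actions of $\mathbb Z^2$ of this kind, with a Bernoulli base, are used by Aaronson, Kosloff and Weiss \cite[Example 5.2]{AKW} to study the growth of ergodic sums. The underlying phenomenon is known in the theory of cocycles: if $f\ge0$ has infinite integral over an ergodic probability preserving transformation, then $f-c$ is transient for every constant $c$ (see Schmidt \cite[Examples 8(2)]{Sch}). What we add is the observation that this phenomenon gives Theorem~\ref{none} when $c$ is read as a slope, together with a choice of $f$ for which it can be checked by counting. Neither of these results is used in the proof.

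We also give short proofs of the two general theorems of \cite{JS}. In both, $T$ is a measure preserving $\mathbb Z^2$ action on a $\sigma$-finite Lebesgue space.

\begin{theorem}[{\cite[Theorem 1.2]{JS}}]\label{same}
The set $\mathcal R_T$ consists exactly of the directions along which the unit suspension of $T$ is a recurrent flow.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{JS}}]\label{Gdelta}
The set $\mathcal R_T$ is a $G_\delta$ in $[0,\pi)$.
\end{theorem}

The proofs in \cite{JS}, and those in \cite[Section 2]{Dan}, combine an exhaustion argument with the approximation of arbitrary sets by a dense family. We replace both steps by a directional form of Hopf's classical criterion for conservativity (for which see \cite[Section 1.1]{A}). The further example in \cite[Theorem 1.5]{JS}, where all rational directions are recurrent, is not treated here.

Section~\ref{definitions} contains the definitions, and Section~\ref{structure} the proofs of Theorems~\ref{same} and~\ref{Gdelta}. Theorem~\ref{none} is proved in Section~\ref{exs}, which is independent of Section~\ref{structure} and can be read directly after Definition~\ref{recdir}.

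\section{Directional recurrence}\label{definitions}

Throughout, $(X,\mu,\{T^{\vec n}\}_{\vec n\in\mathbb Z^2})$ is a measure preserving action on a $\sigma$-finite Lebesgue space, and all sets are measurable. The definitions are those of \cite{JS}, with trivial returns explicitly excluded as in \cite{Dan}.

\subsection{Notation}

\begin{notation}
For $\theta\in[0,\pi)$ and $\epsilon>0$, the $\epsilon$-tunnel of $\theta$ consists of the points at distance less than $\epsilon$ from the line spanned by $\vec u=(\cos\theta,\sin\theta)$. Its lattice points form the set
\[
W_\theta(\epsilon)=\{(n,m)\in\mathbb Z^2:\ |m\cos\theta-n\sin\theta|<\epsilon\}.
\]
\end{notation}

\begin{notation}
A {\em return vector} of $A\subset X$ is a non-zero $\vec n\in\mathbb Z^2$ with $\mu(A\cap T^{\vec n}A)>0$.
\end{notation}

If $\vec n$ is a return vector of $A$, then so is $-\vec n$.

\subsection{Recurrent directions}

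\begin{definition}\label{recdir}
The action $T$ is recurrent if every set of positive measure has a return vector. The direction $\theta$ is recurrent, written $\theta\in\mathcal R_T$, if every set of positive measure has a return vector in $W_\theta(\epsilon)$ for every $\epsilon>0$.
\end{definition}

\subsection{The unit suspension}

Give $X\times[0,1)^2$ the product $\hat\mu$ of $\mu$ and Lebesgue measure. Integer and fractional parts of vectors are taken coordinatewise.

\begin{definition}
The unit suspension of $T$ along $\theta$ is the $\hat\mu$-preserving flow
\[
\phi_t(x,\vec r)=\bigl(T^{\lfloor t\vec u+\vec r\rfloor}x,\ \{t\vec u+\vec r\}\bigr),\qquad t\in\mathbb R.
\]
It is recurrent if $\{t:\hat\mu(E\cap\phi_tE)>0\}$ is unbounded whenever $\hat\mu(E)>0$.
\end{definition}

\section{The structure of $\mathcal R_T$}\label{structure}

\subsection{A divergence criterion}

Fix a function $h>0$ on $X$ with $\int h\,d\mu=1$, and put
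\[
H_\theta(x)=\sum_{\vec n\in W_\theta(1)}h(T^{\vec n}x).
\]
The next statement contains Theorem~\ref{same}.

\begin{proposition}\label{hopf}
For each $\theta$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\theta\in\mathcal R_T$;
\item[(b)] $H_\theta=\infty$ almost everywhere;
\item[(c)] the unit suspension of $T$ along $\theta$ is recurrent.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Suppose that $H_\theta$ is finite on a set of positive measure. The terms of the series tend to zero there, so for some $c,M>0$ the set
\[
B=\{x:\ h(x)>c\ge h(T^{\vec n}x)\text{ for all }\vec n\in W_\theta(1)\text{ with }\|\vec n\|>M\}
\]
has positive measure. By its definition, $B$ has no return vector in $W_\theta(1)$ of length greater than $M$.

Fix an integer $N>2M$ and set $B_0=B$. For $i=1,\dots,N$, use (a) to choose a return vector $\vec n_i\in W_\theta(\frac1{2N})$ of $B_{i-1}$ with $\vec n_i\cdot\vec u\ge0$, and let $B_i=B_{i-1}\cap T^{\vec n_i}B_{i-1}$. Since $\|\vec n_i\|\ge1$, we have $\vec n_i\cdot\vec u>\frac12$. So $\vec n=\sum\vec n_i$ lies in $W_\theta(1)$ and has length greater than $M$. But $B\cap T^{\vec n}B$ contains $B_N$, which has positive measure, a contradiction.

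(b)$\Rightarrow$(c). The function $g(x,\vec r)=\sum_{\|\vec k\|\le3}h(T^{\vec k}x)$ is $\hat\mu$-integrable. If $\vec n\in W_\theta(1)$ and $|t-\vec n\cdot\vec u|<\frac12$, then $\|\vec n-\lfloor t\vec u+\vec r\rfloor\|<\frac32+\sqrt2<3$, so $h(T^{\vec n}x)$ is one of the terms of $g(\phi_t(x,\vec r))$. Hence
\[
H_\theta(x)\le\int_{\mathbb R}g(\phi_t(x,\vec r))\,dt.
\]
Suppose that $\hat\mu(E\cap\phi_tE)=0$ for all $|t|>M$, and let $S_z=\{t:z\in\phi_tE\}$. By Fubini's theorem, for almost every $z$, almost every pair $(s,t)\in S_z\times S_z$ satisfies $|s-t|\le M$. For such $z$ the Lebesgue measure $|S_z|$ is at most $2M$. Therefore
\[
\int_EH_\theta(x)\,d\hat\mu\le\int_{\mathbb R}\int_{\phi_tE}g\,d\hat\mu\,dt=\int g(z)\,|S_z|\,d\hat\mu(z)<\infty,
\]
and (b) forces $\hat\mu(E)=0$.

(c)$\Rightarrow$(a). Let $\mu(A)>0$ and $0<\epsilon<1$, and put $Q=[0,\epsilon/2)^2$. By (c) and Fubini's theorem there are $t$ with $|t|>1$ and $\vec r\in Q$ such that $\phi_t(x,\vec r)\in A\times Q$ for a positive measure set of $x\in A$. The vector $\vec n=\lfloor t\vec u+\vec r\rfloor$ satisfies $\|\vec n-t\vec u\|=\|\vec r-\{t\vec u+\vec r\}\|<\epsilon$. Thus it is non-zero, lies in $W_\theta(\epsilon)$, and is a return vector of $A$.
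\end{proof}

\subsection{Proof of Theorem~\ref{Gdelta}}

Let $\nu$ be the probability measure $h\,d\mu$. By Proposition~\ref{hopf},
\[
\mathcal R_T=\bigcap_{k\ge1}\Bigl\{\theta:\ \nu(H_\theta>k)>1-\frac1k\Bigr\}.
\]
If $\theta$ belongs to the $k$th set, the inequality still holds when $H_\theta$ is replaced by its partial sum over some finite $F\subset W_\theta(1)$. Since $F\subset W_{\theta'}(1)$ for all $\theta'$ near $\theta$, the $k$th set is open. \qed

\section{An example with $\mathcal R_T=\emptyset$}\label{exs}

\subsection{A skew product over the odometer}

Let $\Omega$ be the $2$-adic integers with the null set $\mathbb Z$ removed, and let $P$ be Haar probability measure. Put $f(\omega)=4^k$, where $2^k$ is the largest power of $2$ dividing $\omega$. Let $X=\Omega\times\mathbb Z$ and let $\mu$ be the product of $P$ and counting measure. This is a non-atomic $\sigma$-finite Lebesgue space of infinite measure. The maps
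\[
U(\omega,j)=(\omega+1,\;j-f(\omega)),\qquad V(\omega,j)=(\omega,\;j+1)
\]
are commuting measure preserving bijections of $X$, so $T^{(n,m)}=U^nV^m$ is a $\mathbb Z^2$ action. For $n\ge0$,
\begin{equation}\label{formula}
T^{(n,m)}(\omega,j)=\bigl(\omega+n,\;j+m-f_n(\omega)\bigr),\qquad f_n(\omega)=\sum_{0\le i<n}f(\omega+i).
\end{equation}

\begin{lemma}\label{ergrec}
The action $T$ is ergodic and recurrent.
\end{lemma}

\begin{proof}
Up to null sets, a $V$-invariant set has the form $B\times\mathbb Z$, and it is $U$-invariant only if $B+1=B$. In that case $B$ meets all residue classes modulo $2^k$ in equal measure, for every $k$. These classes generate the $\sigma$-algebra, so $B$ is independent of itself and $P(B)\in\{0,1\}$.

A set $A$ of positive measure contains some $B\times\{j\}$ with $P(B)>0$. By Poincar\'e recurrence there is $n\ge1$ with $P(B\cap(B-n))>0$. The integer valued function $f_n$ equals some constant $m$ on a positive measure subset of $B\cap(B-n)$. By \eqref{formula}, $(n,m)$ is a return vector of $A$.
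\end{proof}

\subsection{Proof of Theorem~\ref{none}}

The set $A_k=\{(\omega,0):2^k\mid\omega\}$ has measure $2^{-k}$. Let $(n,m)$ be a return vector of $A_k$, with its sign chosen so that $n\ge0$. By \eqref{formula}, $m=f_n(\omega)$ for some $\omega$ such that $2^k$ divides both $\omega$ and $\omega+n$. Since $n=0$ would give $m=0$, the integer $n$ is a positive multiple of $2^k$. Exactly $n/2^k$ of the numbers $\omega,\dots,\omega+n-1$ are divisible by $2^k$, and each of these contributes at least $4^k$ to $f_n(\omega)$. Thus
\begin{equation}\label{steep}
n\ge1\qquad\text{and}\qquad m\ge2^kn.
\end{equation}

Now fix $\theta$. If $\cos\theta=0$, take any $k$; then $|m\cos\theta-n\sin\theta|=n\ge1$. Otherwise take $k$ with $2^k|\cos\theta|\ge2$; then \eqref{steep} gives
\[
|m\cos\theta-n\sin\theta|\ge2n-n\ge1.
\]
In either case $A_k$ has no return vector in $W_\theta(1)$. Hence $\mathcal R_T=\emptyset$.

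Finally, all multiples of a non-zero $\vec n\in\mathbb Z^2$ lie in $W_\theta(1)$, where $\theta$ is the direction of $\vec n$. The corresponding set $A_k$ is therefore wandering for $T^{\vec n}$. \qed

\subsection{Higher dimensions}

It is remarked in \cite{JS} that the examples there extend to $\mathbb Z^d$. Ours extends as well, and it excludes recurrence along every proper subspace, lines included. Return vectors are defined as before.

\begin{proposition}
For each $d\ge2$ there is an ergodic, recurrent, infinite measure preserving $\mathbb Z^d$ action on a $\sigma$-finite Lebesgue space with the following property. For every proper subspace $L\subset\mathbb R^d$, some set of positive measure has no return vector at distance less than $1$ from $L$.
\end{proposition}

\begin{proof}
On $\Omega\times\mathbb Z^{d-1}$ take as generators the map
\[
U(\omega,\vec\jmath\,)=\bigl(\omega+1,\ \vec\jmath-(f(\omega),f(\omega)^2,\dots,f(\omega)^{d-1})\bigr)
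\]
and the $d-1$ unit translations of the second coordinate. The proof of Lemma~\ref{ergrec} applies unchanged. Up to sign, a return vector $\vec m=(m_0,\dots,m_{d-1})$ of $\{(\omega,\vec0):2^k\mid\omega\}$ has the form
\[
m_s=\sum_{0\le i<n}f(\omega+i)^s,\qquad 0\le s<d,
\]
and $m_0=n\ge1$ and $m_1\ge2^km_0$ as in \eqref{steep}. The Cauchy--Schwarz inequality gives $m_s^2\le m_{s-1}m_{s+1}$, so $m_s\ge2^km_{s-1}$ for all $1\le s<d$.

Let $\vec a=(a_0,\dots,a_{d-1})$ be a unit vector orthogonal to $L$, let $a_r$ be its last non-zero coordinate, and choose $k$ with $2^k|a_r|\ge d$. If $r=0$, then $|\vec a\cdot\vec m|=m_0\ge1$. If $r\ge1$, then
\[
|\vec a\cdot\vec m|\ge|a_r|m_r-r\,m_{r-1}\ge(d-r)m_{r-1}\ge1.
\]
So $\vec m$ is at distance at least $1$ from $L$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A} J.~Aaronson, \emph{An introduction to infinite ergodic theory}, Mathematical Surveys and Monographs, vol.~50, Amer. Math. Soc., Providence, RI, 1997.

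\bibitem{AKW} J.~Aaronson, Z.~Kosloff, and B.~Weiss, \emph{Symmetric Birkhoff sums in infinite ergodic theory}, arXiv:1307.7490.

\bibitem{Dan} A.~I. Danilenko, \emph{Directional recurrence and directional rigidity for infinite measure preserving actions of nilpotent lattices}, arXiv:1408.1815.

\bibitem{Fel} J.~Feldman, \emph{A ratio ergodic theorem for commuting, conservative, invertible transformations with quasi-invariant measure summed over symmetric hypercubes}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1135--1142.

\bibitem{Hoch} M.~Hochman, \emph{A ratio ergodic theorem for multiparameter non-singular actions}, J. Eur. Math. Soc. \textbf{12} (2010), 365--383.

\bibitem{JS} A.~S.~A. Johnson and A.~A. \c Sahin, \emph{Directional recurrence for infinite measure preserving $\mathbb Z^d$ actions}, arXiv:1306.4357.

\bibitem{Mil} J.~Milnor, \emph{On the entropy geometry of cellular automata}, Complex Systems \textbf{2} (1988), 357--385.

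\bibitem{Rud} D.~J. Rudolph, \emph{Ergodic theory on Borel foliations by $\mathbb R^n$ and $\mathbb Z^n$}, Topics in harmonic analysis and ergodic theory, Contemp. Math., vol.~444, Amer. Math. Soc., Providence, RI, 2007.

\bibitem{Sch} K.~Schmidt, \emph{Recurrence of cocycles and stationary random walks}, arXiv:math/0608221.

\end{thebibliography}

\end{document}
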